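\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\upshape\small}
\newtheorem{bsp}[thm]{Example}
\newtheorem{bem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\fS}{\mathbf{S}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pl}{\mathrm{pl}}
\begin{document}

\title{Efficient Likelihood Estimation of Integer-valued ARMA Models without Invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
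Thinning-based integer-valued ARMA (INARMA) models date back to the 1980s, but their likelihood theory has been confined to pure autoregressions. With a moving-average part, the observations are not Markovian, and it has been an open question whether the usual condition on the coefficients makes the process invertible. We show that the innovations can never be recovered from the observations, and that likelihood inference does not need them. For arbitrary orders and an unknown innovation distribution with mass at zero, all parameters are identified, without any condition on the roots of the moving-average polynomial. Our main theorem states that the exact nonparametric maximum likelihood estimator is $\sqrt n$-consistent, asymptotically normal and semiparametrically efficient, jointly for the coefficients and the innovation distribution. The profile likelihood ratio has a chi-square limit. The exact estimator requires innovation tails lighter than log-normal, whereas a censored version is efficient as soon as the innovations have a finite mean.
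\end{abstract}

\section{Introduction}

The classical way of adapting the autoregressive moving-average (ARMA) recursion to counts is to replace each multiplication by a thinning operation. The resulting INARMA models go back to Al-Osh and Alzaid (1988), McKenzie (1988), Du and Li (1991) and Dion et al.\ (1995); see Wei\ss{} (2018) for an overview. Inference for the purely autoregressive INAR$(p)$ model is well understood. In particular, Drost et al.\ (2009) proved that its nonparametric maximum likelihood estimator (NPMLE) is efficient for both the coefficients and the innovation distribution. Faymonville and Jentsch (2025) added a bootstrap theory.

Much less is known in the presence of a moving-average (MA) part. There are moment estimators (Br\"ann\"as and Hall, 2001), Markov chain Monte Carlo methods (Neal and Subba Rao, 2007), simulation-based estimators for Poisson models (Martin et al., 2014), and recursions for computing the likelihood (Wei\ss{} et al., 2019). But we know of no proof that the maximum likelihood estimator is asymptotically normal, even for Poisson innovations. The theory for real-valued ARMA models (Yao and Brockwell, 2006) reconstructs the innovations from the data and thus rests on invertibility. Whether the condition $\sum_j\beta_j<1$ of Neal and Subba Rao (2007) makes an INARMA process invertible is recorded as an open question by Wei\ss{} and Zhu (2024). These authors also restrict likelihood estimation of their own rounding-based ARMA model to the autoregressive case, and they name semiparametric modelling as an open direction. The standard theorems for hidden Markov models (Bickel et al., 1998; Douc et al., 2004) do not fill the gap. They are parametric, and they need a finite state space or transition densities bounded away from zero.

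In this work, we answer the invertibility question and develop the likelihood theory of INARMA$(p,q)$ models with an unknown innovation distribution. The innovations are never recoverable, whatever the coefficients are. Nevertheless, the parameters are always identified, and the NPMLE is asymptotically normal and efficient. Neither $\sum_j\beta_j<1$ nor the absence of common roots is needed.

The proof has two main ingredients. First, a run of zeros reveals the hidden state, so the observed series splits into independent and identically distributed (i.i.d.) cycles. Regeneration is a classical tool for Markov chains (see, e.g., Bertail and Cl\'emen\c{c}on, 2006), and the point here is that the regeneration times are observable although the chain is not. Second, the usual theory of the NPMLE inverts the information operator in a supremum norm, whereas the cycles only give us an inverse in $L^2$. We bridge this gap by a Neumann series, truncated when its error is already negligible but its supremum norm is still a small power of the sample size.

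Section~\ref{sec:model} introduces the model and its cycles. Section~\ref{sec:inv} treats invertibility and identifiability, and Section~\ref{sec:est} contains the main theorem. We conclude in Section~\ref{sec:concl}. All proofs are given in the appendices.

\section{INARMA Models and Their Cycles}
\label{sec:model}

\subsection{Model Definition}

Let $d=p+q\ge1$ and $m=\max\{p,q\}$. The INARMA$(p,q)$ model is
\begin{equation}\label{model}
X_t\ =\ \epsilon_t+\sum_{i=1}^p\alpha_i\circ X_{t-i}+\sum_{j=1}^q\beta_j\circ\epsilon_{t-j},
\end{equation}
where the innovations $\epsilon_t$ are i.i.d.\ with probability mass function (pmf) $g$ on $\bbn_0=\{0,1,\ldots\}$. We number the thinning operators by $l=1,\ldots,d$. Applied to a count $x$, operator $l$ returns the sum of $x$ counting variables with pmf
\[
f_l(k;\theta_l)\ \propto\ w_l(k)\,e^{k\theta_l},\qquad k\in\bbn_0 .
\]
The coefficient $\alpha_i$ or $\beta_j$ is the mean of this pmf. All counting variables are drawn afresh, independently of each other and of the innovations.

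The weights $w_l$ are known. They are log-concave without internal zeros and satisfy $w_l(0),w_l(1)>0$. This covers binomial thinning ($w_l=1_{\{0,1\}}$), Poisson thinning ($w_l(k)=1/k!$) and negative binomial thinning ($w_l\equiv1$). The vector $\theta=(\theta_1,\ldots,\theta_d)$ ranges over a product $\Theta$ of compact intervals inside the open natural parameter spaces. The full parameter is $\eta=(\theta,g)$. For its true value $\eta_0=(\theta_0,g_0)$, we assume throughout:
\begin{itemize}
\item[(A)] $\theta_0$ is interior to $\Theta$, \ $\sum_i\alpha_i<1$, \ $0<g_0(0)<1$, \ and $\e[\epsilon_t]<\infty$.
\end{itemize}
The condition on $g_0(0)$ is the one used by Drost et al.\ (2009). The support of $g_0$ is unknown and may have gaps. Some results also use the tail condition
\begin{itemize}
\item[(T)] $-\ln P(\epsilon_t>k)\,/\,(\ln k)^2\to\infty$ as $k\to\infty$.
\end{itemize}
It holds for all distributions with an exponential moment, such as the Poisson and negative binomial ones and their zero-inflated versions.

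\subsection{Stationary Solution and Regeneration}

The vector $\fS_t=(X_t,\ldots,X_{t-m+1},\epsilon_t,\ldots,\epsilon_{t-m+1})^\top$ is a Markov chain, of which only the first half is observed. However, $0\le\epsilon_t\le X_t$ implies that
\begin{equation}\label{atom}
\fS_t=0\quad\Longleftrightarrow\quad X_t=\ldots=X_{t-m+1}=0 .
\end{equation}
Starting from $\fS_0=0$, let $\tau=\min\{t\ge1:\fS_t=0\}$. We call $Y=(X_1,\ldots,X_\tau)$ a \emph{cycle}, and we put $\bar\tau=\e[\tau]$ and $W=\tau+X_1+\ldots+X_\tau$. For the stationary process, let $T_0=\min\{t\ge m:\fS_t=0\}$.

\begin{lem}\label{lem:erg}
\begin{itemize}
\item[(1)] The chain has a unique stationary distribution, and $\e[X_t]<\infty$. Both $P(\tau>t)$ and $P(T_0>t)$ are at most $Ce^{-ct}$ for some $c>0$. The bound for $\tau$ is uniform over all $\eta$ for which $\theta$, $g(0)$ and the mean of $g$ are close to their true values.
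\item[(2)] Under (T), there are integers $K_n\to\infty$ with $\ln K_n=o(\sqrt{\ln n})$ and $P(W>K_n)=O(n^{-2})$. In particular, $W$ has finite moments of all orders.
\end{itemize}
\end{lem}

From now on, $X_1,\ldots,X_n$ is a sample from the stationary process. By \eqref{atom} and the strong Markov property, the series after time $T_0$ consists of i.i.d.\ cycles $Y_1,Y_2,\ldots$, which can be read off the data. If $N$ is the number of cycles completed by time $n$, then $N/n\to1/\bar\tau$ almost surely. For any $\eta$, stationary or not, we write
\[
Q_\eta(x_1,\ldots,x_t)\ =\ P_\eta(X_1=x_1,\ldots,X_t=x_t\mid\fS_0=0).
\]

\section{Invertibility and Identifiability}
\label{sec:inv}

\subsection{Invertibility}

For an invertible real-valued ARMA process, three properties come together: the innovations can be recovered, starting values are forgotten, and there is an AR$(\infty)$ representation. See Chan and Tong (2010) for a discussion of these notions in nonlinear models. For INARMA processes, the first property always fails and the other two always hold. Let $\alpha(z)=1-\sum_i\alpha_iz^i$ and $\beta(z)=1+\sum_j\beta_jz^j$.

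\begin{thm}\label{thm:inv}
Whatever the values of $\beta_1,\ldots,\beta_q$:
\begin{itemize}
\item[(1)] The innovation $\epsilon_t$ is not almost surely equal to a function of $(X_s)_{s\in\mathbb Z}$.
\item[(2)] Compute the conditional distribution of $\fS_t$ given $X_1,\ldots,X_t$ from any law of $\fS_0$ under which these data have positive probability. For all $t\ge T_0$, the result equals the conditional distribution of $\fS_t$ given $(X_s)_{s\le t}$.
\item[(3)] If $\sigma_\epsilon^2=\mathrm{Var}[\epsilon_t]<\infty$, then $(X_t)$ has the spectral density
\[
\frac{\sigma_\epsilon^2\,|\beta(e^{i\omega})|^2+\sigma_u^2}{2\pi\,|\alpha(e^{i\omega})|^2}\qquad\text{for some }\sigma_u^2>0 .
\]
Hence, it has an invertible ARMA representation in terms of its linear prediction errors.
\end{itemize}
\end{thm}

So the condition $\sum_j\beta_j<1$ is not sufficient for invertibility in the sense of (1), and it is not necessary in the sense of (2) or (3).

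\subsection{Identifiability}

Let $a_i$ be the product of $f_l(0;\theta_l)$ over the autoregressive operators with lag at most $i$. Let $b_i$ be the same product over the MA operators. Let $c_m>0$ be the sum of $f_l(1;\theta_l)/f_l(0;\theta_l)$ over the one or two operators with lag $m$. The symbol $0^i$ denotes a string of $i$ zeros.

\begin{thm}\label{thm:id}
For every $\eta$, we have $Q_\eta(j)=g(j)$ for $j\in\bbn_0$. If $g(0)>0$ and $k\ge1$, then, with $o=g(1)/g(0)$ and for all $i\ge1$,
\begin{equation}\label{id}
\begin{aligned}
Q_\eta(k,0^i)&=g(k)\,g(0)^i\,(a_ib_i)^k,\\
Q_\eta(k,0^{m-1},1)&=Q_\eta(k,0^m)\,(o+kc_m),\\
Q_\eta(k,0^{m-1},1,0^i)&=Q_\eta(k,0^m)\,g(0)^i\,(o\,a_ib_i+kc_m\,a_i).
\end{aligned}
\end{equation}
Consequently, if the weights are specified for each lag, the law of a stationary process satisfying (A) determines $p$, $q$, $\theta$ and $g$. Moreover, near $\eta_0$, the vector $\theta$ is a smooth function of finitely many of these probabilities.
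\end{thm}

\begin{bsp}
For binomial thinning with $(\alpha_1,\alpha_2,\beta_1)=(0.3,0.1,0.2)$, the factor $1+0.2z$ is common to $\alpha(z)$ and $\beta(z)$. A real-valued ARMA model with these coefficients is not identified. For Poisson thinning with $(p,q)=(0,1)$, the choices $\beta_1=1$ and $\beta_1=2$ put the root of $\beta(z)$ on and inside the unit circle, respectively. All results of this article apply to these three models.
\end{bsp}

\section{Efficient Parameter Estimation}
\label{sec:est}

\subsection{The Information Bound}

Let $\cH$ be the Hilbert space of pairs $v=(u,h)$, where $u\in\bbr^d$ and $h\in L^2(g_0)$ has mean zero, with $\|v\|^2=|u|^2+\sum_kh(k)^2g_0(k)$. For bounded $h$, define the perturbed parameter
\[
\textstyle\eta\oplus v\ =\ \big(\theta+u,\ ge^h\big/\sum_kg(k)e^{h(k)}\big).
\]
If all innovations and counting variables of a cycle were observed, the score at $\eta_0$ in direction $v$ would be
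\[
M(v)\ =\ \sum_{t=1}^\tau h(\epsilon_t)+\sum_{l=1}^du_l\sum_{\xi}\big(\xi-\e[\xi]\big),
\]
where the inner sum runs over the counting variables used by operator $l$ during the cycle. The score operator and the information operator of the observed cycle are
\[
\cS v\ =\ \e[M(v)\mid Y],\qquad\cI\ =\ \cS^*\cS .
\]
Let $\eta_a$ run through the coordinates $\theta_1,\ldots,\theta_d,g(0),g(1),\ldots$ of $\eta$. The gradient $\chi_a\in\cH$ of $\eta_a$ is $(e_l,0)$ for $\theta_l$, where $e_l$ is the $l$th unit vector, and it is $(0,1_{\{k\}}-g_0(k))$ for $g(k)$. An estimator is called \emph{regular} if its centred and $\sqrt n$-scaled limit law is the same under all sequences $\eta_0\oplus(v/\sqrt n)$ with bounded $h$.

\begin{thm}\label{thm:info}
The operator $\cI$ is bounded and has a bounded inverse. Put
\[
\Sigma_{ab}\ =\ \bar\tau\,\langle\chi_a,\cI^{-1}\chi_b\rangle .
\]
The limit law of any regular estimator of finitely many coordinates of $\eta$, based on $X_1,\ldots,X_n$, is the convolution of $\mathrm N(0,\Sigma)$, restricted to these coordinates, with some probability distribution.
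\end{thm}

The block $\Sigma_\theta$ of $\Sigma$ that belongs to $\theta$ is therefore positive definite.

\subsection{Nonparametric Maximum Likelihood}

An \emph{exact NPMLE} is a maximizer of the conditional log-likelihood with zero starting values,
\[
\ell^*(\eta)\ =\ \ln Q_\eta(X_1,\ldots,X_n),
\]
over $\theta\in\Theta$ and all pmfs $g$. It involves no tuning parameter, and stationarity is not imposed on the candidates. Any maximizer $\hat g$ is carried by $\{0,\ldots,\max_tX_t\}$, and a maximizer exists by compactness.

For heavy tails, we use a second estimator. The \emph{censored cycle} $Y^K$ is obtained by following $Y$ for at most $K$ steps. If a value above $K$ appears, it is recorded as $K+1$ and the recording stops. The pmf $Q^K_\eta$ of $Y^K$ depends on $g$ only through the pmf $g^K$ of $\min\{\epsilon_t,K+1\}$. A \emph{censored NPMLE} is a maximizer of
\[
\ell(\eta)\ =\ \sum_{i=1}^N\ln Q^K_\eta(Y_i^K)
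\]
over $\theta\in\Theta$ and all pmfs $g$ on $\{0,\ldots,K+1\}$. For either criterion, $\pl(\theta)$ denotes its maximum over $g$. Finally, $\ell^1_r$ is the space of sequences $x$ with $\sum_k(1+k)^r|x_k|<\infty$.

\begin{thm}\label{thm:main}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\hat\eta=(\hat\theta,\hat g)$ is an exact NPMLE, and (T) is satisfied;
\item[(ii)] $\hat\eta$ is a censored NPMLE with $K=K_n\to\infty$ and $\ln K_n=o(\sqrt{\ln n})$.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] For every coordinate $a$,
\begin{equation}\label{lin}
\sqrt n\,(\hat\eta_a-\eta_{0,a})\ =\ \frac{\bar\tau}{\sqrt n}\sum_{i=1}^N(\cS\cI^{-1}\chi_a)(Y_i)+o_P(1).
\end{equation}
Any finitely many coordinates of $\hat\eta$ are regular and jointly asymptotically normal with covariance $\Sigma$. Thus, they are efficient.
\item[(2)] In case (i), $\sqrt n\,(\hat\theta-\theta_0,\hat g-g_0)$ converges weakly in $\bbr^d\times\ell^1_r$ to a centred Gaussian element with covariance $\Sigma$, for every $r\ge0$.
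\item[(3)] Uniformly over bounded sets of $z\in\bbr^d$,
\[
\pl(\hat\theta+z/\sqrt n)\ =\ \pl(\hat\theta)-\tfrac12\,z^\top\Sigma_\theta^{-1}z+o_P(1).
\]
In particular, $2\{\pl(\hat\theta)-\pl(\theta_0)\}$ converges in distribution to $\chi^2_d$.
\end{itemize}
\end{thm}

The delta method transfers these results to the coefficients $\alpha_i,\beta_j$ and, by (2), to all moments of the innovations. Part (3) gives confidence regions for the coefficients. It also shows that second differences of $\pl$ with step size $n^{-1/2}$ estimate $-\Sigma_\theta^{-1}$ consistently, so standard errors are available without computing $\cI$.

\begin{bem}
The closest earlier result is that of Drost et al.\ (2009), who treat binomial thinning with $q=0$ and $\e[\epsilon_t^{p+4}]<\infty$. For that model, our case (i) asks for lighter tails, while case (ii) needs only a first moment. No knowledge of the support is required. If $g_0(k)=0$, then $\chi_a=0$ for this coordinate, and \eqref{lin} says that $\hat g(k)=o_P(n^{-1/2})$.
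\end{bem}

\subsection{Parametric Maximum Likelihood}

The cycles also settle the parametric case. Let $g=g_\lambda$, where $\lambda$ lies in a compact convex set and $\lambda\mapsto g_\lambda$ is injective. Suppose that $\ln g_\lambda(k)$ is twice continuously differentiable in $\lambda$. Suppose also that this function and its first two derivatives are bounded by a polynomial in $k$, uniformly in $\lambda$. Let $\lambda_0$ be an interior point at which the scores $h_j=\partial\ln g_\lambda/\partial\lambda_j$ have mean zero and a non-singular covariance matrix, equal to minus the mean Hessian. Poisson and negative binomial innovations are examples.

\begin{cor}\label{cor:par}
Under (T), any maximizer of $\ell^*$ over $(\theta,\lambda)$ is strongly consistent and asymptotically normal with covariance $\bar\tau\,\mathbf J^{-1}$. Here, $\mathbf J$ is the non-singular covariance matrix of the variables $\cS(e_l,0)$ and $\cS(0,h_j)$.
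\end{cor}

\section{Conclusions and Future Research}
\label{sec:concl}

The innovations of an INARMA process cannot be reconstructed, but its state is observed exactly after each sufficiently long run of zeros. This suffices for identification and for efficient likelihood inference at all model orders, with no restriction on the MA roots and no parametric model for the innovations.

Several questions remain. First, our results concern the thinning-based model \eqref{model}. They do not cover the rounding-based model of Wei\ss{} and Zhu (2024) with $q\ge1$, because \eqref{atom} fails for signed innovations. Second, we do not know whether (T) can be replaced by a fixed number of moments for the exact NPMLE. Third, our bounds deteriorate when runs of zeros are rare, so a finite-sample study for series with large counts would be useful. Finally, multivariate INARMA models have the same cycle structure and are a natural next step.

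\appendix

\section{Proofs for Sections \ref{sec:model} and \ref{sec:inv}}

\subsection{Proof of Lemma \ref{lem:erg}}

(1) We have $\e[\fS_t\mid\fS_{t-1}=s]=\mA s+\mathbf b$. The non-negative matrix $\mA$ is block triangular. Its diagonal blocks are the companion matrix of the $\alpha_i$ and a nilpotent shift, so its spectral radius is less than some $\rho<1$. The vector $\mathbf c^\top=\mathbf 1^\top\sum_{j\ge0}(\mA/\rho)^j$ satisfies $\mathbf c^\top\mA=\rho\,(\mathbf c-\mathbf 1)^\top$. Hence, for $V(s)=\mathbf c^\top s$ and all $\eta$ in the stated neighbourhood, the transition kernel satisfies $PV\le\rho V+b$ with a common $b>0$.

Put $b'=b/(1-\rho)$ and $R=2b'/(1-\rho)$. On the finite set $\{V\le R\}$, we have $P^m(s,0)\ge c_0>0$, since all innovations and counting variables of the next $m$ steps may vanish. Let $\bar P$ be the $m$-step kernel killed at visits to $0$, and let $\Gamma=2b'/c_0$. Then
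\[
\bar P(V+\Gamma)\ \le\ \begin{cases}\rho V+(1-c_0/2)\,\Gamma&\text{if }V\le R,\\ \frac{1+\rho}2\,V+\Gamma&\text{if }V>R.\end{cases}
\]
In both cases, the right side is at most $\rho'(V+\Gamma)$ for a common $\rho'<1$. So the probability of avoiding $0$ for $jm$ steps from $s$ is at most $(\rho')^j(1+V(s)/\Gamma)$. Thus, the state $0$ is positive recurrent and is reached from every state. It is aperiodic because $g(0)>0$. The unique stationary law $\pi$ satisfies $\pi(V)\le b'$ by the drift inequality and Fatou's lemma. This gives $\e[X_t]<\infty$ and the bound for $T_0$.

(2) By (T), there are $K_n'\ge1$ with $\ln K_n'=o(\sqrt{\ln n})$ and $P(\epsilon_t>K'_n)\le n^{-3}$. Regard \eqref{model} as a branching process with $\epsilon_t$ immigrants at time $t$. Every individual has one counting variable of children for each autoregressive lag, and every immigrant has one more for each MA lag. Since $\sum_i\alpha_i<1$ and the counting variables have exponential moments, so does the total progeny of an immigrant.

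For large $C$, the following therefore hold outside an event of probability $O(n^{-2})$: we have $\tau\le C\ln n$, the first $C\ln n$ innovations are at most $K_n'$, and each of the corresponding immigrants has total progeny at most $C\ln n$. So we may take $K_n=\lceil K'_n(\ln n)^3\rceil$. Since $K_n=n^{o(1)}$, the tail of $W$ decays faster than any power. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:inv}}

(1) The hidden variables of different cycles are independent. So their conditional law within a cycle, given the whole series, depends only on that cycle. Choose $k\ge1$ with $g_0(k)>0$ and consider the cycle $(k,0^{m-1},k,0^m)$. The second $k$ may consist of $k$ immigrants. It may also arise with zero innovation, if each of the first $k$ individuals has exactly one child at lag $m$. Both explanations have positive probability.

(2) By \eqref{atom}, the data imply $\fS_{T_0}=0$ under every initial law. By the Markov property, both conditional distributions are then those of the chain started in $0$ at time $T_0$, given $X_{T_0+1},\ldots,X_t$.

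(3) Let $u_t$ be the sum of the centred counting variables used at time $t$, and let $B$ be the backshift operator. Then $\alpha(B)X_t=\beta(B)\epsilon_t+u_t$. Given the entire sequence $(\epsilon_s)$, the $u_t$ are martingale differences. So they form a white noise that is uncorrelated with all $\epsilon_s$. Its variance $\sigma_u^2$ is positive, and it is finite because $\e[X_t]<\infty$. This gives the spectral density. Its numerator is a strictly positive trigonometric polynomial, and hence the squared modulus of a polynomial without roots in the closed unit disc. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:id}}

If $\fS_0=0$, then $X_1=\epsilon_1$, so $Q_\eta(j)=g(j)$. After $X_1=k$, a run of $i$ zeros requires that $i$ innovations vanish and that the $k$ immigrants have no children at lags up to $i$. This is the first line of \eqref{id}.

Now replace the $m$th zero by a one. The new individual is either an immigrant or a child at lag $m$. Relative to the zero, these cases have weights $o$ and $kc_m$, which gives the second line. Afterwards, the first $k$ individuals can have no further children. The new individual remains childless for $i$ steps with probability $a_ib_i$ if it is an immigrant, and with probability $a_i$ otherwise. This is the third line.

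The stationary law determines $Q_\eta$, by conditioning on a sufficiently long run of zeros. Hence, it determines $g$. Choose $k\ge1$ with $g(k)>0$. The first line of \eqref{id} yields all products $a_ib_i$, and $m$ is the last lag at which they decrease. The second line yields $c_m$, and the third one yields $a_i$ and thus $b_i$. Successive ratios give $p$, $q$ and all $f_l(0;\theta_l)$. The derivative of $\ln f_l(0;\theta_l)$ is minus the mean of $f_l$, so this function has a smooth inverse. All steps are smooth, and only $i\le m$ is needed to compute $\theta$. \hfill$\square$

\section{Proof of Theorem \ref{thm:info}}

We write $H^2(P,P')=\sum(\sqrt P-\sqrt{P'})^2$ for the squared Hellinger distance, so that $\|P-P'\|_1\le2H(P,P')$.

\subsection{The Score of a Cycle}
\label{app:score}

The variable $M(v)$ is a martingale stopped at $\tau$. Operator $l$ uses $\sum_{t\le\tau}X_t$ or $\sum_{t\le\tau}\epsilon_t$ counting variables, with expectation $\bar\tau\mu_l$, where $\mu_l=\e[X_t]$ or $\mu_l=\e[\epsilon_t]$, respectively. With $\sigma_l^2$ the variance of $f_l$, we get
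\[
\textstyle\e[M(v)^2]\ =\ \bar\tau\,\big(\mathrm{Var}[h(\epsilon_t)]+\sum_lu_l^2\sigma_l^2\mu_l\big).
\]
So $\cS$ is bounded.

Let $h$ be bounded. Along $\eta_0\oplus tv$, the root of the pmf of the fully observed cycle is continuously differentiable in $t$. Its Fisher information is given by the last formula, and it is continuous in $t$ by the uniform bound in Lemma~\ref{lem:erg}. These two properties imply differentiability in quadratic mean (van der Vaart, 1998, Lemma~7.6). This property passes to any function of the data, with the score replaced by its conditional expectation (Le Cam and Yang, 1988). Therefore, $Y$ has score $\cS v$, and $Y^K$ has score $\cS_Kv:=\e[\cS v\mid Y^K]$.

\subsection{A Lower Bound for the Information}

Let $\cH_K$ consist of the $v\in\cH$ whose $h$ is constant on $\{k>K\}$, and let $\Pi_K$ be the orthogonal projection onto it. The directions $v$ and $\Pi_Kv$ give the same derivative of $g^K$. Hence, $\cS_K=\cS_K\Pi_K$, first for bounded $h$ and then by continuity. Put $\cI_K=\cS_K^*\cS_K$ and
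\[
\delta(\eta)\ =\ |\theta-\theta_0|+H(g^K,g_0^K).
\]

\begin{lem}\label{lem:low}
There are $c>0$ and $K_0$ such that, for all $K\ge K_0$, all $\eta$ and all $v\in\cH_K$,
\[
H(Q^K_\eta,Q^K_{\eta_0})\ \ge\ c\,\delta(\eta),\qquad\|\cS_Kv\|_2\ \ge\ c\,\|v\| .
\]
\end{lem}

\emph{Proof.} The first entry of $Y^K$ has pmf $g^K$ and score $h$. This bounds $H(g^K,g_0^K)$ by $H(Q^K_\eta,Q^K_{\eta_0})$, and $\|h\|_2$ by $\|\cS_Kv\|_2$.

Fix $k\ge1$ with $g_0(k)>0$ and let $K_0=\max\{k,2m+1\}$. The finitely many events $E_j$ used in the proof of Theorem~\ref{thm:id} are determined by $Y^{K_0}$. Whenever their probabilities are close to the true ones, $\theta$ is a fixed smooth function of them. As $\Theta$ is bounded, it follows that $|\theta-\theta_0|\le C\max_j|P_\eta(E_j)-P_{\eta_0}(E_j)|$ for all $\eta$. This proves the first inequality. Differentiation along $\eta_0\oplus tv$ gives $|u|\le C\max_j|\e[\cS_Kv;E_j]|\le C\|\cS_Kv\|_2$, which proves the second one. \hfill$\square$

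The $\sigma$-fields generated by $Y^K$ increase to the one generated by $Y$. So $\cS_K\to\cS$ and $\cI_K\to\cI$ strongly, and $\|\cS v\|_2\ge c\|v\|$ on $\cH$. Thus, $\cI$ has a bounded inverse. The self-adjoint operators $\cI_K+1-\Pi_K$ are uniformly bounded below and converge strongly to $\cI$. Therefore, with $\cI_K$ inverted on $\cH_K$,
\begin{equation}\label{invconv}
\cI_K^{-1}\chi_a\ \to\ \cI^{-1}\chi_a\qquad\text{for each coordinate }a.
\end{equation}

\subsection{The Convolution Theorem}
\label{app:conv}

Consider the larger experiment in which one observes $X_1,\ldots,X_{T_0}$ and the first $N'=\lceil n/\bar\tau+n^{2/3}\rceil$ cycles. The stationary probability of a state is its expected number of visits per cycle divided by $\e[\tau]$. By Lemma~\ref{lem:erg} and Scheff\'e's lemma, the stationary law is thus continuous in total variation along $\eta_0\oplus tv$. The same holds for the law of $(X_1,\ldots,X_{T_0})$. By Section~\ref{app:score}, the log-likelihood ratio of $\eta_0\oplus(v/\sqrt n)$ to $\eta_0$ is therefore
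\begin{equation}\label{lan}
\frac1{\sqrt n}\sum_{i=1}^{N'}\cS v(Y_i)-\frac{\|\cS v\|_2^2}{2\bar\tau}+o_P(1).
\end{equation}
The larger experiment contains $X_1,\ldots,X_n$ with probability tending to one. This holds under $\eta_0$ and, by contiguity, under the local alternatives. So every regular estimator based on $X_1,\ldots,X_n$ is regular in the larger experiment.

The derivative of $\eta_a$ in direction $v$ is $\langle\chi_a,v\rangle$, and the information norm in \eqref{lan} is $\langle v,\cI v\rangle/\bar\tau$. The convolution theorem for locally asymptotically normal experiments (van der Vaart and Wellner, 1996, Theorem~3.11.2) now gives the claim with covariance $\bar\tau\langle\chi_a,\cI^{-1}\chi_b\rangle$. \hfill$\square$

\section{Proof of Theorem \ref{thm:main}}

In case (i), we take $K=K_n$ from Lemma~\ref{lem:erg}, so both cases have $\ln K=o(\sqrt{\ln n})$. Put $L=K\ln n$, which is $n^{o(1)}$. The letter $C$ denotes constants that do not depend on $n$ and may change from line to line, and $n$ is large.

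\subsection{Reduction to a Finite Experiment}

Generate the process from $d+1$ independent i.i.d.\ lists, one of innovations and one of counting variables for each operator, whose entries are used in order. Let $Z$ consist of the first $K^2$ entries of each list, each replaced by its minimum with $K+1$. Starting from the zero state, $Z$ determines $\min\{X_t,K+1\}$ for $t\le K$, up to the first value above $K$. In particular, it determines $Y^K$.

From now on, $g$ and $g_0$ stand for $g^K$ and $g_0^K$, and we write $Q_\eta$ and $Q_0$ for $Q^K_\eta$ and $Q^K_{\eta_0}$. Let $\cE$ be the set of $\eta=(\theta,g)$ with $g$ a pmf on $\{0,\ldots,K+1\}$, and let $\cE_+$ be its subset where $\min_kg(k)\ge n^{-4}$. Directions $v$ are now vectors in $\bbr^d\times\bbr^{K+2}$, with maximum norm $\|v\|_\infty$. For $v\in\cH_K$, we set $h(k)=0$ wherever $g_0(k)=0$.

Let $M_\eta(v)$ be the score of $Z$ at $\eta$. By log-concavity, the conditional law of $\xi-K-1$ given $\xi>K$ is stochastically smaller than the law of the counting variable $\xi$. Hence, the log-pmf of $Z$ under $\eta\oplus v$ has first and second derivatives in $v$ bounded by $K^C$. Also,
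\begin{equation}\label{Mbound}
|M_\eta(v)|\le K^C\|v\|_\infty,\qquad|M_\eta(v)-M_{\eta_0}(v)|\le K^C\,\delta(\eta)\,\|v\|_\infty .
\end{equation}
Let $E$ be an event of positive probability that is determined by $Z$. The first derivative of $v\mapsto\ln P_{\eta\oplus v}(E)$ is the conditional mean of the score given $E$. The second one is the conditional mean of the Hessian plus the conditional covariance of the score. Thus,
\begin{equation}\label{der}
\text{both derivatives of }v\mapsto\ln P_{\eta\oplus v}(E)\text{ are bounded by }K^C .
\end{equation}

Write the criterion as $\ell^*=\ell+r$, where $r=0$ in case (ii). In case (i), Lemma~\ref{lem:erg} shows that, with probability tending to one, the initial segment $X_1,\ldots,X_{T_0}$ and the first $n$ cycles all have length and entries at most $K$. We work on this event. Then no cycle is censored, and maximizing $\ell^*$ over all $\eta$ is the same as maximizing it over $\cE$. The term $r\le0$ is the sum of the log-probabilities, from the zero state, of the initial segment and of the last incomplete cycle. Both are events determined by $Z$.

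For $\eta\in\cE$, define $\bar\eta=(\theta,\bar g)$ by $\bar g=(1-(K+2)n^{-3})\,g+n^{-3}$. Passing to $\bar\eta$ decreases the probability of each value of $Z$ by at most a factor $(1-(K+2)n^{-3})^{K^2}$. So
\begin{equation}\label{smooth}
\ell(\bar\eta)\ge\ell(\eta)-1/n,\qquad\ell^*(\bar\eta)\ge\ell^*(\eta)-1/n .
\end{equation}
Moreover, $r(\bar\eta_0)\ge-L^C$, because each segment can be explained by $\epsilon_t=X_t$ with all counting variables equal to zero. Let $\tilde\eta$ be the result of applying this smoothing to $\hat\eta$. Then, for some constant $C_0$,
\begin{equation}\label{nearmax}
\ell(\tilde\eta)\ \ge\ \ell^*(\tilde\eta)\ \ge\ \ell^*(\bar\eta_0)-1/n\ \ge\ \ell(\eta_0)-L^{C_0}.
\end{equation}

\subsection{Rate of Convergence}

We use the standard Hellinger argument for likelihood ratios (see Wong and Shen, 1995). Let $\mathcal N$ be a maximal $n^{-3}$-separated subset of $\cE_+$ for the maximum norm of $(\theta,\ln g)$. Then $\ln|\mathcal N|\le CL$. Put $x=\ln(n^3|\mathcal N|)\le CL$. For $\eta\in\mathcal N$ and $j\le n$,
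\[
\textstyle\e\prod_{i\le j}\sqrt{(Q_\eta/Q_0)(Y^K_i)}\ \le\ \exp\{-jH^2(Q_\eta,Q_0)/2\}.
\]
By Markov's inequality and a union bound over $\eta$ and $j$, with probability at least $1-n^{-2}$,
\[
\ell(\eta)-\ell(\eta_0)\ \le\ 2x-NH^2(Q_\eta,Q_0)\qquad\text{for all }\eta\in\mathcal N .
\]
By \eqref{der}, moving from a point of $\cE_+$ to a nearest point of $\mathcal N$ changes each $\ln Q_\eta(y)$ by at most $K^Cn^{-3}$. So the inequality extends to $\cE_+$ with $2x+1$ in place of $2x$. Now use Lemma~\ref{lem:low} and $N/n\to1/\bar\tau$. There is a constant $\gamma$ such that, with probability tending to one,
\begin{equation}\label{rate}
\eta\in\cE_+,\quad\ell(\eta)\ge\ell(\eta_0)-2L^{C_0}\qquad\Longrightarrow\qquad\delta(\eta)\le L^{\gamma-1}n^{-1/2}.
\end{equation}
In particular, $\tilde\eta$ belongs to $\cB=\{\eta\in\cE_+:\delta(\eta)\le L^\gamma n^{-1/2}\}$, and $\hat\theta$ is interior to $\Theta$.

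Write $\dot\ell^*(\eta)v$ for the derivative of $\ell^*(\eta\oplus tv)$ at $t=0$. By \eqref{smooth}, $\tilde\eta$ maximizes $\ell^*$ up to $1/n$. By \eqref{der}, the second derivative in $t$ is at most $nK^C\|v\|_\infty^2$ in absolute value. Taking $t=\pm1/(n\|v\|_\infty)$ in Taylor's formula gives
\begin{equation}\label{scoreeq}
|\dot\ell^*(\tilde\eta)v|\ \le\ K^C\|v\|_\infty\qquad\text{for all }v .
\end{equation}

\subsection{Expansion of the Score}

For $v=(u,h)\in\cH_K$, define
\[
\textstyle\Delta_\eta(v)\ =\ u^\top(\theta-\theta_0)+\sum_kh(k)\,\{g(k)-g_0(k)\}.
\]
Since $g-g_0=2\sqrt{g_0}\,(\sqrt g-\sqrt{g_0})+(\sqrt g-\sqrt{g_0})^2$, we have
\begin{equation}\label{crude}
|\Delta_\eta(v)|\ \le\ 2\,\delta(\eta)\,\|v\|+\delta(\eta)^2\,\|v\|_\infty .
\end{equation}

\begin{lem}\label{lem:score}
With probability tending to one, for all $\eta\in\cB$ and all $v\in\cH_K$,
\[
\Big|\dot\ell^*(\eta)v-\sum_{i=1}^N\cS_Kv(Y_i)+N\Delta_\eta(\cI_Kv)\Big|\ \le\ L^C\|v\|_\infty .
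\]
\end{lem}

\emph{Proof.} Fix $\eta\in\cE_+$, put $\delta=\delta(\eta)$, and let $\|v\|_\infty\le1$. Define $s_\eta(y)=\e_\eta[M_\eta(v)\mid Y^K=y]$. Define $s_0$ in the same way at $\eta_0$, with $s_0(y)=0$ if $Q_0(y)=0$. Put $F=s_\eta-s_0$, so $|F|\le K^C$. For $v\in\cH_K$, we have $s_0=\cS_Kv$. We write $Q\varphi$ for $\sum_yQ(y)\varphi(y)$.

\emph{Second moment of $F$.} Let $\kappa(y)\le2$ be the squared Hellinger distance between the conditional laws of $Z$ given $Y^K=y$ under $\eta$ and $\eta_0$. Set $\kappa(y)=2$ if $Q_0(y)=0$. By \eqref{Mbound}, $|F(y)|\le K^C(\delta+\sqrt{\kappa(y)})$. The squared Hellinger distance between the two laws of $Z$ equals
\[
\textstyle\sum_y\big\{(\sqrt{Q_\eta}-\sqrt{Q_0})^2+\sqrt{Q_\eta Q_0}\;\kappa\big\}(y).
\]
It is at most $K^C\delta^2$, because $Z$ has $(d+1)K^2$ independent entries. Since $Q_\eta+Q_0=(\sqrt{Q_\eta}-\sqrt{Q_0})^2+2\sqrt{Q_\eta Q_0}$, it follows that
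\begin{equation}\label{F2}
H^2(Q_\eta,Q_0)\le K^C\delta^2,\qquad(Q_\eta+Q_0)F^2\le K^C\delta^2 .
\end{equation}

\emph{Mean of $F$.} Let $v\in\cH_K$. As $Q_\eta s_\eta=Q_0s_0=0$,
\[
Q_0F\ =\ -(Q_\eta-Q_0)s_0-(Q_\eta-Q_0)F .
\]
The last term is $O(K^C\delta^2)$ by \eqref{F2} and the Cauchy--Schwarz inequality.

The number $Q_\eta s_0$ is multilinear in the marginal laws of the entries of $Z$. Each of these laws differs from the true one by $O(\delta)$ in $\ell^1$. So $(Q_\eta-Q_0)s_0$ equals the sum of the first-order terms up to $O(K^C\delta^2)$. Let $G$ be the support of $g_0$. Put $h_\eta=g/g_0-g(G)$ on $G$, and $w=(\theta-\theta_0,h_\eta)\in\cH_K$. Then
\[
\|g-g_0-g_0h_\eta\|_1\ =\ 2\,\{1-g(G)\}\ \le\ 2\delta^2 .
\]
Likewise, the law of each counting entry differs from its linearization in $\theta$ by $O(\delta^2)$. Hence, up to $O(K^C\delta^2)$, the first-order terms sum to
\[
\e[s_0(Y^K)\,M_{\eta_0}(w)]\ =\ \langle\cI_Kv,w\rangle\ =\ \Delta_\eta(\cI_Kv).
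\]
We conclude that
\begin{equation}\label{F1}
Q_0F\ =\ -\Delta_\eta(\cI_Kv)+O(K^C\delta^2).
\end{equation}

\emph{Fluctuations.} Take $\eta\in\mathcal N$ with $\delta(\eta)\le2L^\gamma n^{-1/2}$, one of the $d+K+2$ unit vectors $v$, and $j\le n$. By Bernstein's inequality and \eqref{F2}, with probability at least $1-2e^{-x}$,
\[
\Big|\sum_{i\le j}\{F(Y^K_i)-Q_0F\}\Big|\ \le\ C\big(\sqrt{nx\,Q_0F^2}+x\max_y|F(y)|\big)\ \le\ L^C .
\]
A union bound makes this simultaneous in $\eta$, $v$ and $j$. By linearity, it extends to all $v$ with $\|v\|_\infty\le1$. By \eqref{der}, it extends to all $\eta\in\cB$. Finally, $\dot\ell(\eta)v=\sum_{i\le N}s_\eta(Y_i^K)$, and the derivative of $r$ is at most $K^C$ by \eqref{der}. Together with \eqref{F1} and $N\delta^2\le L^{2\gamma}$, this proves the lemma. \hfill$\square$

\subsection{Approximate Inversion of the Information}

We would like to apply Lemma~\ref{lem:score} to $v=\cI_K^{-1}\chi_a$, but the maximum norm of this vector is not under control. We therefore use a truncated Neumann series. Such series are familiar from missing-data problems (Robins et al., 1994); here, the truncation order has to balance two norms.

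By Lemma~\ref{lem:low}, $c^2\le\cI_K\le\Lambda$ on $\cH_K$ for a constant $\Lambda>c^2$. So $R=1-\cI_K/\Lambda$ has Hilbert norm at most $\rho=1-c^2/\Lambda<1$ on $\cH_K$.

Next, we bound $R$ in the maximum norm. Write $\cI_Kv=(u',h')$. By \eqref{Mbound}, $|u'_l|=|\e[\cS_Kv\cdot\cS_K(e_l,0)]|\le K^C\|v\|_\infty$. If $\epsilon_1,\ldots,\epsilon_{K^2}$ are the innovation entries of $Z$, then
\[
g_0(k)\,|h'(k)|\ =\ \Big|\e\Big[\cS_Kv\sum_{j\le K^2}\big(1_{\{\epsilon_j=k\}}-g_0(k)\big)\Big]\Big|\ \le\ K^C\|v\|_\infty\cdot2K^2g_0(k).
\]
Thus, $\|Rv\|_\infty\le K^{C_1}\|v\|_\infty$ for a constant $C_1>0$. Choose
\[
J\ =\ \Big\lfloor\frac{\ln n}{8C_1\ln K}\Big\rfloor .
\]
Then $K^{C_1J}\le n^{1/8}$. Since $\ln K=o(\sqrt{\ln n})$, we also have $J/\ln L\to\infty$. Hence, $L^C\rho^J\to0$ for every $C$.

Let $a$ be one of the coordinates $\theta_1,\ldots,\theta_d,g(0),\ldots,g(K)$, and put $v_a=\Lambda^{-1}\sum_{j<J}R^j\chi_a$. Then
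\begin{gather*}
\cI_Kv_a=\chi_a-R^J\chi_a,\qquad\|v_a\|\le C\|\chi_a\|,\qquad\|v_a\|_\infty\le Cn^{1/8},\\
\|R^J\chi_a\|\le\rho^J,\qquad\|R^J\chi_a\|_\infty\le n^{1/8}.
\end{gather*}
Also, $\Delta_\eta(\chi_a)=\eta_a-\eta_{0,a}+O(\delta(\eta)^2)$, because $g$ has mass at most $\delta(\eta)^2$ outside the support of $g_0$. Apply Lemma~\ref{lem:score} to $v_a$, and apply \eqref{crude} to $R^J\chi_a$. With probability tending to one, uniformly in $a$ and in $\eta\in\cB$,
\begin{equation}\label{key}
\dot\ell^*(\eta)v_a\ =\ \sum_{i=1}^N\cS_Kv_a(Y_i)-N(\eta_a-\eta_{0,a})+O(\sqrt n\,\varepsilon_n),
\end{equation}
where $\varepsilon_n=L^C(n^{-3/8}+\rho^J)$. Note that $K^r\varepsilon_n\to0$ for every $r$.

\subsection{Proof of Parts (1) and (2)}

Take $\eta=\tilde\eta$ in \eqref{key}, and use \eqref{scoreeq} and $|\tilde\eta_a-\hat\eta_a|\le CKn^{-3}$. Uniformly in $a$,
\begin{equation}\label{prelin}
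\sqrt n\,(\hat\eta_a-\eta_{0,a})\ =\ \frac{\sqrt n}N\sum_{i=1}^N\cS_Kv_a(Y_i)+O(\varepsilon_n).
\end{equation}
For fixed $a$, we have $\|v_a-\cI_K^{-1}\chi_a\|\le C\rho^J$. By \eqref{invconv}, it follows that $v_a\to\cI^{-1}\chi_a$ and
\[
e_{n,a}\ :=\ \|\cS_Kv_a-\cS\cI^{-1}\chi_a\|_2\ \to\ 0,\qquad e_{n,a}\le C\|\chi_a\| .
\]
For centred $\varphi$, Doob's inequality gives
\begin{equation}\label{doob}
\textstyle\e\max_{j\le n}\big|\sum_{i\le j}\varphi(Y_i)\big|\ \le\ 2\sqrt n\,\|\varphi\|_2 .
\end{equation}
So we may replace $\cS_Kv_a$ by $\cS\cI^{-1}\chi_a$ in \eqref{prelin}. With $n/N\to\bar\tau$, this proves \eqref{lin}.

Since $(N-N')/n\to0$, Kolmogorov's maximal inequality allows us to replace $N$ in \eqref{lin} by the deterministic $N'$ of Section~\ref{app:conv}. The central limit theorem then gives the covariance $\Sigma$. The asymptotic covariance with \eqref{lan} is $\langle\cS\cI^{-1}\chi_a,\cS v\rangle=\langle\chi_a,v\rangle$. So Le Cam's third lemma gives regularity, and Theorem~\ref{thm:info} gives efficiency.

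For part (2), we return to the uncapped pmf $g_0$. The gradient of $g(k)$ has norm at most $\sqrt{g_0(k)}$. Under (T), we have $\sum_k(1+k)^r\sqrt{g_0(k)}<\infty$. Multiply \eqref{prelin} by $(1+k)^r$ and sum over $k\le K$. The remainders add up to $O(K^{r+1}\varepsilon_n)=o(1)$. The errors from replacing $\cS_Kv_a$ by $\cS\cI^{-1}\chi_a$ add up to $o_P(1)$, by \eqref{doob} and dominated convergence.

For $k>K$, we have $\hat g(k)=0$. By Lemma~\ref{lem:erg} and the Cauchy--Schwarz inequality, $\sqrt n\sum_{k>K}(1+k)^rg_0(k)\to0$. Finally, by \eqref{doob}, the coordinates $k>k_0$ of the linear term in \eqref{lin} have expected $\ell^1_r$-norm at most $C\sum_{k>k_0}(1+k)^r\sqrt{g_0(k)}$, uniformly in $n$. So \eqref{lin} holds in the norm of $\bbr^d\times\ell^1_r$, and its linear term is tight. Part (2) follows from part (1).

\subsection{Proof of Part (3)}

We compare profile likelihoods along approximately least favourable paths, following the idea of Murphy and van der Vaart (2000). Let $v_1,\ldots,v_d$ be the vectors $v_a$ that belong to $\theta_1,\ldots,\theta_d$. Let $U$ be the matrix whose columns are their $\bbr^d$-components, so $U\to\Sigma_\theta/\bar\tau$. For $z$ in a bounded set, put
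\[
\textstyle v(z)\ =\ n^{-1/2}\sum_l(U^{-1}z)_l\,v_l .
\]
This direction has $\bbr^d$-component $z/\sqrt n$, and it satisfies $\|v(z)\|=O(n^{-1/2})$ and $\|v(z)\|_\infty=O(n^{-3/8})$. Subtract \eqref{key} at $\tilde\eta$ from \eqref{key} at $\eta$, and use \eqref{scoreeq}. Uniformly in $z$ and in $\eta\in\cB$,
\begin{equation}\label{prof}
\dot\ell^*(\eta)v(z)\ =\ -\frac N{\sqrt n}\,(U^{-1}z)^\top(\theta-\hat\theta)+o_P(1).
\end{equation}
Suppose that $\min_kg(k)\ge n^{-3}$ and $\delta(\eta)\le L^{\gamma-1}n^{-1/2}$. Then the path $\eta\oplus tv(z)$, $|t|\le1$, stays in $\cB$. Indeed, if $h$ is the second component of $v(z)$, then $g$ changes by factors $1+o(1)$, and by a Hellinger distance of at most
\[
C\|h\|_{L^2(g)}\ \le\ C\big(\|h\|_{L^2(g_0)}+\|h\|_\infty\,\delta(\eta)\big)\ =\ O(n^{-1/2}).
\]
Integrating \eqref{prof} along $\tilde\eta\oplus tv(z)$, $0\le t\le1$, yields
\[
\pl(\hat\theta+z/\sqrt n)\ \ge\ \pl(\hat\theta)-\tfrac12z^\top\Sigma_\theta^{-1}z-o_P(1).
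\]
Now let $\eta'$ maximize $\ell^*$ subject to $\theta=\hat\theta+z/\sqrt n$. The last inequality, together with \eqref{smooth} and \eqref{nearmax}, shows that \eqref{rate} applies to the smoothed point $\bar\eta'$. Integrating \eqref{prof} along $\bar\eta'\oplus(-t)v(z)$, $0\le t\le1$, leads back to $\hat\theta$ and yields
\[
\pl(\hat\theta)\ \ge\ \pl(\hat\theta+z/\sqrt n)+\tfrac12z^\top\Sigma_\theta^{-1}z-o_P(1).
\]
This proves the expansion. The chi-square limit follows by taking $z=\sqrt n\,(\theta_0-\hat\theta)$, which is bounded in probability and asymptotically $\mathrm N(0,\Sigma_\theta)$. \hfill$\square$

\section{Proof of Corollary \ref{cor:par}}

Here, $Q_\eta$ is again the uncensored probability. For every hidden configuration that is compatible with a cycle, the complete log-likelihood and its first two derivatives in $(\theta,\lambda)$ are bounded by a polynomial in $W$, uniformly in the parameter. By the conditional-moment formulae preceding \eqref{der}, the same holds for $\ln Q_\eta(Y)$ and its first two derivatives. It also holds for the two end segments of the sample, in terms of their lengths and sums.

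All moments of $W$ are finite by Lemma~\ref{lem:erg}. So the end segments contribute $o(\sqrt n)$ almost surely, and the uniform law of large numbers applies to $\ln Q_\eta(Y_i)$ and to its Hessian. By Jensen's inequality and Theorem~\ref{thm:id}, $\e[\ln Q_\eta(Y)]$ has its unique maximum at $\eta_0$. This gives strong consistency.

By Wald's identity, the mean complete-data Hessian is minus the covariance of the complete score. The conditional-moment formula and the law of total variance then show that the mean Hessian of $\ln Q_\eta(Y)$ at $\eta_0$ is $-\mathbf J$. This matrix is non-singular because $\cS$ is injective by Theorem~\ref{thm:info}. A Taylor expansion of the likelihood equation and the central limit theorem, with $N/n\to1/\bar\tau$, complete the proof. \hfill$\square$

\section*{References}
\small

Al-Osh, M.A., Alzaid, A.A. (1988). Integer-valued moving average (INMA) process. \emph{Statistical Papers} 29, 281--300.

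Bertail, P., Cl\'emen\c{c}on, S. (2006). Regenerative block bootstrap for Markov chains. \emph{Bernoulli} 12, 689--712.

Bickel, P.J., Ritov, Y., Ryd\'en, T. (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. \emph{Annals of Statistics} 26, 1614--1635.

Br\"ann\"as, K., Hall, A. (2001). Estimation in integer-valued moving average models. \emph{Applied Stochastic Models in Business and Industry} 17, 277--291.

Chan, K.-S., Tong, H. (2010). A note on the invertibility of nonlinear ARMA models. \emph{Journal of Statistical Planning and Inference} 140, 3709--3714.

Dion, J.-P., Gauthier, G., Latour, A. (1995). Branching processes with immigration and integer-valued time series. \emph{Serdica Mathematical Journal} 21, 123--136.

Douc, R., Moulines, E., Ryd\'en, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. \emph{Annals of Statistics} 32, 2254--2304.

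Drost, F.C., van den Akker, R., Werker, B.J.M. (2009). Efficient estimation of auto-regression parameters and innovation distributions for semiparametric integer-valued AR$(p)$ models. \emph{Journal of the Royal Statistical Society B} 71, 467--485.

Du, J.-G., Li, Y. (1991). The integer-valued autoregressive (INAR$(p)$) model. \emph{Journal of Time Series Analysis} 12, 129--142.

Faymonville, M., Jentsch, C. (2025). Joint semi-parametric INAR bootstrap inference for model coefficients and innovation distribution. arXiv:2507.11124.

Le Cam, L., Yang, G.L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Annals of Statistics} 16, 483--520.

Martin, V.L., Tremayne, A.R., Jung, R.C. (2014). Efficient method of moments estimators for integer time series models. \emph{Journal of Time Series Analysis} 35, 491--516.

McKenzie, E. (1988). Some ARMA models for dependent sequences of Poisson counts. \emph{Advances in Applied Probability} 20, 822--835.

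Murphy, S.A., van der Vaart, A.W. (2000). On profile likelihood. \emph{Journal of the American Statistical Association} 95, 449--465.

Neal, P., Subba Rao, T. (2007). MCMC for integer-valued ARMA processes. \emph{Journal of Time Series Analysis} 28, 92--110.

Robins, J.M., Rotnitzky, A., Zhao, L.P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association} 89, 846--866.

van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

van der Vaart, A.W., Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wei\ss{}, C.H. (2018). \emph{An Introduction to Discrete-Valued Time Series}. Wiley.

Wei\ss{}, C.H., Feld, M.H.-J.M., Mamode Khan, N., Sunecher, Y. (2019). INARMA modeling of count time series. \emph{Stats} 2, 284--320.

Wei\ss{}, C.H., Zhu, F. (2024). Mean-preserving rounding integer-valued ARMA models. arXiv:2402.15772.

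Wong, W.H., Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Annals of Statistics} 23, 339--362.

Yao, Q., Brockwell, P.J. (2006). Gaussian maximum likelihood estimation for ARMA models. I. Time series. \emph{Journal of Time Series Analysis} 27, 857--875.

\end{document}
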